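# Resonance thresholds for the quasi-static approximation in $f(R)$ theories

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Viable $f(R)$ models expand almost exactly like ΛCDM, so they are tested through the growth of density perturbations. This growth is usually computed in the quasi-static approximation. De la Cruz-Dombriz [1], with Dobado and Maroto [2], compared it with the exact fourth-order equation. They concluded that it is correct for viable models, in particular when $|f_R|\ll1$.

Their argument takes the derivatives of the Hubble rate to be those of ΛCDM. However, the viability conditions restrict the function $f$, not the solution. The general background oscillates at the scalaron frequency $M\gg H$, as found by Starobinsky [3] and studied nonlinearly in [4].

Later tests of the approximation [5–8] use backgrounds that vary on the Hubble time, and the simulations of [9] average over the oscillations. The closest work is that of Arbuzova, Dolgov and Reverberi [10]. They found parametric amplification of density perturbations in a cloud, with prescribed curvature oscillations and a constant scalaron mass. The mechanism studied here is the modulation of that mass. It is known in reheating as self-resonance [11], where Floquet theory with frozen parameters has also been used [12]. To our knowledge, the oscillation amplitude that the quasi-static approximation can tolerate has not been determined.

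We determine it here from the exact linear equations, with the background solved self-consistently. Let $\varepsilon\sim|f_R|^{1/2}\sim H/M$ and $L=\ln(1/\varepsilon)$, and let $\alpha$ be the initial relative amplitude of the curvature oscillation. For $f_R\propto-R^{-(n+1)}$ and $\varepsilon\to0$ we prove the following.

- For $-1<n<1$, which includes the two viable test models of [1], the threshold is $\alpha^2=\varepsilon L/\Gamma$, with $\Gamma$ an explicit integral. The error tends to zero below this value and diverges above it.
- For $n\ge1$, which includes the standard Hu–Sawicki model [13], the threshold is $\alpha^6\asymp\varepsilon L$, on intervals where the comoving Compton length grows.
- For any fixed small $\alpha>0$ and any $n>-1$, the error exceeds $e^{c/\varepsilon}$.

Thus the conclusion of [1] extends to amplitudes far above the slowly varying range $\alpha\lesssim\varepsilon$, but it is false for generic backgrounds.

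The paper is organized as follows. Section 2 presents the background and perturbed equations, and Section 3 reduces them to a normal form. Section 4 proves validity below the threshold, and Section 5 treats the breakdown. Section 6 applies the results to some proposed models, and Section 7 contains the conclusions.

## 2. Cosmological perturbations on an oscillating background

### 2.1 Generalities

We set $8\pi G=1$ and consider the Lagrangian $R+f(R)$ with dust in a flat FLRW universe. We take

$$f(R)=-2\Lambda+\varepsilon^2g(R),\qquad g''>0,\tag{1}$$

with $g$ smooth. A smooth $O(\varepsilon^2)$ correction to $g$ is allowed, since it only affects remainder terms below. If $g'<0$, the four viability conditions of [1] hold for small $\varepsilon$.

Bars denote a ΛCDM solution on a fixed interval $I=[t_i,t_f]$, so that $\bar R=\bar\rho+4\Lambda$. We write
$$\varphi=1+f_R=1+\varepsilon^2x,\qquad R=3r(x),\qquad \bar x=g'(\bar R),\qquad m^2=r'(\bar x).$$
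The scalaron mass is $m/\varepsilon$ at leading order. We also define

$$N=\frac{\bar R_i}{3m_i^2}\Big(\frac{\bar a_i^3m_i}{\bar a^3m}\Big)^{1/2},\qquad b_l=N^l\,\frac{r^{(l+1)}(\bar x)}{r'(\bar x)},\tag{2}$$

$$\nu=\frac{3b_2-5b_1^2}{48},\qquad \gamma=\frac{8b_3-15b_1b_2+5b_1^3}{384}.\tag{3}$$

A dot denotes $d/dt$. On dynamical variables, a prime denotes $d/d\sigma$, where $d\sigma=m\,dt/\varepsilon$. The constants $c,C>0$ and those implied by $O(\cdot)$ and $\asymp$ do not depend on $\varepsilon$, $\alpha$ or the wavenumber. Throughout, $\varepsilon$ is small and $\alpha\le\alpha_0$, a small fixed number. We put $\hat\alpha=\alpha+\varepsilon$.

### 2.2 Background evolution

The Friedmann and trace equations are

$$3\varphi H^2+3H\dot\varphi=\rho+\Lambda+O(\varepsilon^2),\qquad \varepsilon^2(\ddot x+3H\dot x)+r(x)=\frac{\rho+4\Lambda}{3}+O(\varepsilon^2),\tag{4}$$

where the remainders are functions of $x$. We take $a=\bar a$ and $\rho=\bar\rho$ at $t_i$, and leave $x$ and $\dot x$ free.

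While $x$ and $\varepsilon\dot x$ stay bounded, completing the square in the first equation shows that $a\sqrt\varphi$ obeys the ΛCDM Friedmann equation up to $O(\varepsilon^2)$. Hence

$$a/\bar a=1+O(\varepsilon^2),\qquad\rho/\bar\rho=1+O(\varepsilon^2),\qquad H=\bar H+O(\varepsilon).\tag{5}$$

Set $x=\bar x+NX$. The choice of $N$ removes the friction term, leaving

$$X''+\mathcal U_X=O(\varepsilon^2),\qquad \mathcal U_X=\frac{r(\bar x+NX)-r(\bar x)}{m^2N}=X+\frac{b_1}{2}X^2+\frac{b_2}{6}X^3+\frac{b_3}{24}X^4+\dots\tag{6}$$

Freeze $t$ in $\mathcal U$. Let $X_0(\vartheta,A,t)$ be the periodic solution, even in its phase $\vartheta$, whose orbit encloses the area $\pi A^2$. Its expansion and frequency are [14]

$$X_0=A\cos\vartheta+\frac{b_1A^2}{12}(\cos2\vartheta-3)+\frac{(b_1^2+b_2)A^3}{192}\cos3\vartheta+\dots,\qquad\Omega=1+\nu A^2+O(A^3).\tag{7}$$

The dots stand for an $A^3\cos\vartheta$ term and $O(A^4)$.

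We use $(A,\vartheta)$ as coordinates through $(X,X')=F:=(X_0,\Omega\,\partial_\vartheta X_0)$. This map has Jacobian $-A$, and $\partial_tF=O(A^2)$. Cramer's rule gives

$$A'=\varepsilon f_A+O(\varepsilon^2),\qquad \vartheta'=\Omega+\varepsilon f_\vartheta+O(\varepsilon^2/A).\tag{8}$$

Here $f_A=O(A^2)$ is even in $\vartheta$ and $f_\vartheta=O(A)$ is odd. The mean of $f_A$ vanishes, because the enclosed area does not depend on $t$ at fixed $A$. One integration by parts then shows that $A$ changes by $O(\varepsilon)$ on any interval where $A\ge\varepsilon$.

We define $\alpha=A(t_i)$. Since $R-\bar R\simeq\bar RX$ at $t_i$, this is the relative amplitude of the curvature oscillation, up to $O(\alpha^2+\varepsilon)$. We have shown that
$$A=\alpha+O(\varepsilon),\qquad \dot A=O(\alpha^2+\varepsilon),$$
which also justifies the boundedness assumed for (5).

If $\alpha>C_*\varepsilon$ with $C_*$ large, then $A\asymp\alpha$. Otherwise $X=O(\varepsilon)$. In that case we put $A=0$ and $\vartheta=\sigma$ below, and treat $X$ as a remainder.

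### 2.3 Perturbed equations and the quasi-static approximation

Let $\delta$ and $\chi$ be the density contrast and the perturbation of $f_R$ in the gauge comoving with the dust. The linearized trace and Raychaudhuri equations are ([15], Section 8.1, gives an equivalent pair)

$$\ddot\chi+3H\dot\chi+\Big(\frac{k^2}{a^2}+M^2\Big)\chi=\frac{\rho\delta}{3}+\dot\varphi\dot\delta,\qquad M^2=\frac13\Big(\frac{\varphi}{f_{RR}}-R\Big),\tag{9}$$

$$\varphi\ddot\delta+(2H\varphi-\dot\varphi)\dot\delta-\rho\delta=-3H\dot\chi-\Big(\frac{k^2}{a^2}+\frac32M^2+3H^2\Big)\chi.\tag{10}$$

This is the exact fourth-order system. The quasi-static equation is

$$\ddot\delta_Q+2\bar H\dot\delta_Q-\frac{\bar\rho}{2}\Big(1+\frac h3\Big)\delta_Q=0,\qquad h=\frac q{1+q},\qquad q=\frac{\varepsilon^2k^2}{\bar a^2m^2}.\tag{11}$$

Evaluating its coefficients on the true background instead changes $\delta_Q$ by only $O(\hat\alpha)$.

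Fix $v_0\ge0$, $C_0>0$ and $k_0\ge2\bar a_im_i$. We call initial data *admissible* if
$$\delta=\delta_Q=1,\qquad \dot\delta=\dot\delta_Q=v_0,\qquad |\chi|+\varepsilon|\dot\chi|\le C_0\varepsilon^2\qquad\text{at }t_i.$$
For $C_0$ large, this includes the quasi-static value of $\chi$. The error is

$$\mathcal E=\sup|\delta/\delta_Q-1|,\tag{12}$$

taken over $t\in I$, admissible data and $k\le k_0/\varepsilon$. This range runs from super-Hubble scales to any fixed fraction of the Compton length. Note that $1\le\delta_Q\le C$.

We now introduce
$$\chi=\varepsilon^2NY,\qquad w=\delta-\beta\chi,\qquad v=\varphi\dot\delta-\beta\dot\chi-\beta_1\chi,$$
with $\beta=(3-h)/2$ and $\beta_1=[\dot h-(3+h)\bar H]/2$. We measure sizes by $D=|w|+|v|$ and $\mathcal N=|Y|+|Y'|$. Thus $\delta=w+O(\varepsilon^2\mathcal N)$ and $\dot\delta=O(D+\varepsilon\mathcal N)$.

Put $\omega^2=1+q$, $Q=\mathcal U_{XX}(X_0)-1$ and $S=\bar\rho/(3m^2N)$. By (5), equation (9) becomes

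$$Y''+(\omega^2+Q)Y=Sw+O\big(\varepsilon D+\varepsilon^2\mathcal N/\hat\alpha\big).\tag{13}$$

In (10) we use
$$\frac{k^2}{a^2}+\frac32M^2=\beta\Big(\frac{k^2}{a^2}+M^2\Big)+\frac h2\Big(M^2-\frac{m^2}{\varepsilon^2}\Big)+O(1),$$
and eliminate the first term with (9). The choices of $\beta$ and $\beta_1$ cancel the terms in $\ddot\chi$ and $\dot\chi$, and we obtain

$$\begin{aligned}\dot w&=v+O\big(\varepsilon^2(D+\mathcal N)\big),\\ \dot v&=-2\bar Hv+\frac{\bar\rho}2\Big(1+\frac h3\Big)w-\frac h2m^2NQY+O\big(\varepsilon D+\varepsilon(h+\varepsilon)\mathcal N\big).\end{aligned}\tag{14}$$

Initially $(w,v)=(1,v_0)+O(\varepsilon)$. Without the $QY$ term and the remainders, (14) is exactly (11).

## 3. Normal form of the perturbed equations

### 3.1 Floquet reduction

We call $|\omega-j/2|\le1/3$ the $j$-th *window*, for $j=2,3,\dots$. The windows overlap and $\dot\omega$ is bounded. So $I$ splits into a bounded number of intervals, on each of which the mode stays in one window.

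Freeze $(A,t)$. Let $\Psi(\vartheta)$ be the fundamental matrix for $(Y,Y')$ of Hill's equation
$$\Omega^2Y_{\vartheta\vartheta}+(\omega^2+Q)Y=0,\qquad\Psi(0)=\mathrm{diag}(1,\omega).$$
Let $\mathcal T=\Psi(0)^{-1}\Psi(2\pi)$. At $A=0$, the matrix $(-1)^j\mathcal T$ is a rotation by $2\pi(\omega-j/2)$, which is at most $2\pi/3$ in size. Hence
$$B=\frac{\Omega}{2\pi}\log\big[(-1)^j\mathcal T\big],\qquad\Phi=\Psi e^{-B\vartheta/\Omega}$$
are smooth for small $A$. Moreover $\Phi(\vartheta+2\pi)=(-1)^j\Phi(\vartheta)$.

Let $\Sigma=\mathrm{diag}(1,-1)$. Since $Q$ is even, $\Psi(-\vartheta)=\Sigma\Psi(\vartheta)\Sigma$. It follows that $\Sigma B\Sigma=-B$ and $\Phi(-\vartheta)=\Sigma\Phi(\vartheta)\Sigma$. Therefore $\det\Phi=\omega$ and

$$B=\begin{pmatrix}0&B_s\\-B_c&0\end{pmatrix},\qquad B_{c,s}=(\omega-\omega_{c,s})\,u_{c,s},\qquad u_{c,s}=1+O(A).\tag{15}$$

The factorization holds because $B_c=B_s=\omega-j/2$ at $A=0$. The band edges $\omega_c$ and $\omega_s$ are the frequencies at which the even or the odd solution, respectively, is (anti)periodic. The first row of $\Phi$ is
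$$\mathbf y=\big(\cos(j\vartheta/2),\,\sin(j\vartheta/2)\big)+O(A).$$

### 3.2 Band edges

Let $\mathcal L=\Omega^2\partial_\vartheta^2+1+Q$. Differentiating the frozen equation for $X_0$ gives
$$\mathcal L\,\partial_\vartheta X_0=0,\qquad \mathcal L\,\partial_AX_0=-2\Omega\,\Omega_A\,\partial_\vartheta^2X_0.$$
We pair the second identity with the even eigenfunction, which is $\cos\vartheta+O(A)$. For $j=2$ this yields

$$\omega_s=1,\qquad\omega_c=1-A\,\Omega_A\,(1+O(A))=1-2\nu A^2+O(A^3).\tag{16}$$

For $j\ge3$, write $Q=\sum_lQ_le^{il\vartheta}$, where $Q_0=O(A^2)$ and $Q_l=Q_{-l}=O(A^{|l|})$. From (7), at leading order,
$$Q_1=\frac{b_1A}{2},\qquad Q_2=\frac{(b_1^2+3b_2)A^2}{24},\qquad Q_3=\frac{(b_1^3+9b_1b_2+8b_3)A^3}{384}.$$

We eliminate all harmonics of $Y$ except $e^{\pm ij\vartheta/2}$. This leaves a $2\times2$ system with equal diagonal entries $\omega^2-j^2/4+O(A^2)$ and off-diagonal entries $O(A^j)$.

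For $j=3$, the intermediate harmonics $\pm\frac12$ have denominator $\frac94-\frac14=2$. The off-diagonal entry is then $Q_3-Q_1Q_2+Q_1^3/4+O(A^4)=\gamma A^3+O(A^4)$. Thus

$$\omega_{c,s}=\frac j2+O(A^2),\qquad \omega_c-\omega_s=O(A^3),\qquad |\omega_c-\omega_s|\asymp A^3\ \text{ if } j=3,\ \gamma\ne0.\tag{17}$$

### 3.3 Reduced equations

Let $U^0=\Phi^{-1}(Y,Y')^T$, with components labelled $c$ and $s$. Equations (8) and (13) give
$$U^{0\prime}=BU^0+\varepsilon KU^0+Sw\,\mathbf n+O\big(\varepsilon D+\varepsilon^2\mathcal N/\hat\alpha\big),$$
where
$$\mathbf n=\frac{(-\Phi_{12},\Phi_{11})^T}{\omega},\qquad K=-\Phi^{-1}\big(m^{-1}\partial_t+f_A\partial_A+f_\vartheta\partial_\vartheta\big)\Phi.$$

The parities of $\Phi$, $f_A$ and $f_\vartheta$ imply $K(-\vartheta)=\Sigma K(\vartheta)\Sigma$. So the entry $K_{cs}$ is odd and has zero mean. This fact will prevent spurious growth near $k=0$.

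Let $\langle\cdot\rangle$ denote the mean over $4\pi$. We solve for (anti)periodic $T$, $\Xi$ and $\Theta$ of zero mean:
$$\Omega\,\partial_\vartheta T=K_{cs},\qquad(\Omega\,\partial_\vartheta-B)\,\Xi=\mathbf n-\langle\mathbf n\rangle,\qquad\Omega\,\partial_\vartheta\Theta+\Theta B=Q\mathbf y-\langle Q\mathbf y\rangle.$$
The nonzero harmonics have frequency at least $\Omega/2$, while the eigenvalues of $B$ have modulus at most $1/3+O(A)$. Hence the solutions are smooth and bounded, and $\Theta=O(A)$.

Set
$$U=U^0-Sw\,\Xi-\varepsilon TU^0_s\,(1,0)^T.$$
Then $|U|+D\asymp\mathcal N+D$ and $Y=\mathbf y\cdot U+O(D+\varepsilon|U|)$. Substitution gives

$$\begin{aligned}U_c'&=B_sU_s+O(\varepsilon)(|U_c|+D)+O(\varepsilon^2/\hat\alpha)\,|U_s|,\\U_s'&=-B_cU_c+s\,w+O(\varepsilon)(|U|+D),\end{aligned}\tag{18}$$

with $s=S\langle\Phi_{11}\rangle/\omega$.

To evaluate $s$, note that $\mathbf y\,e^{B\vartheta/\Omega}$ solves Hill's equation. Averaging that equation gives $(\omega^2-B_cB_s)\langle\Phi_{11}\rangle=-\varpi$, where $\varpi=\langle Q\Phi_{11}\rangle$. Therefore

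$$s=-\frac{S\varpi}{\omega(\omega^2-B_cB_s)},\qquad\varpi=\begin{cases}b_1A/2+O(A^2),&j=2,\\0,&j\text{ odd},\\O(A^2),&j\ge4\text{ even}.\end{cases}\tag{19}$$

In (14) we may now write
$$QY=\varpi U_c+(\Theta U)'+O(\alpha D+\varepsilon|U|).$$
Let $G(t,t_1)$ be the Green function of (11). Integrating the term $(\Theta U)'$ by parts gives

$$\binom{\delta-\delta_Q}{v-\dot\delta_Q}=-\frac12\int_{t_i}^t\binom{G}{\partial_tG}hm^2N\varpi\,U_c\,dt_1+O(\varepsilon)+O(h\alpha+\varepsilon)\sup D+O\big(\varepsilon(h+\varepsilon)\big)\sup|U|.\tag{20}$$

The suprema are over $[t_i,t]$, and the values of $h$ at different times are comparable. Directly from (14) we also have

$$\dot D\le CD+C(h\hat\alpha+\varepsilon^2)|U|.\tag{21}$$

## 4. Validity of the quasi-static approximation

We call a mode *long* if $\omega\le4/3$ throughout $I$, and *short* otherwise. A short mode has $\omega-1\ge c$ throughout $I$.

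### 4.1 Long modes outside the instability band

For long modes $j=2$ and $h\asymp B_s\asymp\omega-1$. Suppose that

$$0\le B_s\le CB_c\le C^2(B_s+\alpha^2),\qquad|\dot B_{c,s}|\le CB_{c,s}.\tag{22}$$

By (16), this holds if $\nu>0$ on $I$, or if $\Omega$ does not depend on $A$. It also holds for any $g$ if $\omega-1\ge C_1\alpha^2$ with $C_1$ large.

Define
$$W_c=B_c+\varepsilon,\qquad W_s=B_s+\frac{\varepsilon^2}{W_c},\qquad \tilde U_c=U_c-\frac{sw}{W_c},\qquad E^2=W_c\tilde U_c^2+W_sU_s^2.$$
The weights have bounded logarithmic derivatives. From (22),
$$W_s\le CW_c,\qquad\sqrt{W_cW_s}\ge c(B_s+\varepsilon),\qquad\sqrt{W_s/W_c}\ge c\,\varepsilon/\hat\alpha.$$

Differentiate $E^2$ using (18). The main cross term has coefficient
$$W_cB_s-W_sB_c=\varepsilon B_s-\varepsilon^2B_c/W_c=O\big(\varepsilon\sqrt{W_cW_s}\big).$$
The remainder $O(\varepsilon^2/\hat\alpha)|U_s|$ is controlled by the third inequality above. Since $s$ and $\dot s$ are $O(\alpha)$, we find
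$$\dot E\le CE+C\sqrt{W_c}\,(1+\alpha/W_c)\,D.$$

Gronwall's inequality gives $\sqrt{W_c}\,E\le C\sup D$, and hence $(h+\varepsilon)|U|\le C\sup D$. The right-hand side of (20) is then $O(\hat\alpha)\sup D$. This bounds $D$, and shows that the error of these modes is $O(\hat\alpha)$.

### 4.2 Short modes

In the window $j=2$ we have $B_c\asymp B_s\asymp1$. The estimate of Section 4.1 bounds $|U|$ by $C(|U|_{\rm start}+\sup D)$. In the integral of (20) we express $U_c$ through the second equation of (18) and integrate by parts. This window then contributes $O(\alpha)(\hat\alpha\sup D+\varepsilon\sup|U|)$.

In the windows $j\ge3$, both $s$ and $\varpi$ are $O(\alpha^2)$. With $E^2=(u_c/u_s)U_c^2+U_s^2$, equations (15), (17) and (18) give

$$\dot E\le C(1+\alpha^3/\varepsilon)E+C(1+\alpha^2/\varepsilon)D.\tag{23}$$

Therefore
$$|U|\le C\mathcal B\sup D,\qquad \mathcal B=(1+\alpha^2/\varepsilon)\,e^{C\alpha^3/\varepsilon}.$$

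This bound improves if $d(\bar am)/dt<0$ on $I$. The detuning $\zeta=\omega-\omega_s$ then satisfies $\dot\zeta\ge c$. Put $\zeta_0=C(\alpha^3+\sqrt\varepsilon)$ with $C$ large.

The mode spends a time $O(\zeta_0)$ in $|\zeta|\le\zeta_0$, where we use (23). Elsewhere $B_c\asymp B_s\asymp\zeta$, with the same sign. There we use
$$E^2=\frac{B_c}{B_s}\Big(U_c-\frac{sw}{B_c}\Big)^2+U_s^2,$$
which obeys
$$\dot E\le C(1+\alpha^3/\zeta^2)E+C(1+\alpha^2/\zeta^2)D.$$
Since $\int dt/\zeta^2\le C/\zeta_0$ over this region, we may now take
$$\mathcal B=(1+\alpha^2/\sqrt\varepsilon)\,e^{C\alpha^6/\varepsilon}.$$

In both cases the right-hand side of (20) is at most
$$C\big[\hat\alpha+(\alpha^2+\varepsilon)\mathcal B\big]\sup D\le C\hat\alpha\,e^{C\alpha^p/\varepsilon}\sup D,$$
with $p=3$ or $p=6$ respectively. If $\alpha^p\le c_1\varepsilon L$ with $c_1$ small, the coefficient tends to zero, so $D$ is bounded. We have proved:

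**Result 1.** *Suppose that $\nu>0$ on $I$, or that $\Omega$ does not depend on $A$. Let $p=6$ if $d(\bar am)/dt<0$ on $I$, and $p=3$ otherwise. There is $c_1>0$ such that*
$$\alpha^p\le c_1\varepsilon L\quad\Longrightarrow\quad\mathcal E\le C(\alpha+\varepsilon)\,e^{C\alpha^p/\varepsilon}\le\varepsilon^{1/12}.$$

Section 4.2 made no assumption on $\nu$. So for any $g$ and $\alpha^2=O(\varepsilon L)$, all modes with $\omega-1\ge C\varepsilon L$ have error $O(\hat\alpha)$.

## 5. Breakdown of the quasi-static approximation

### 5.1 A growth criterion

We use a standard invariant-cone argument. Suppose that $Z_\pm(\tau)$ and $\mathcal D(\tau)\ge0$ satisfy

$$\Big|\frac{dZ_\pm}{d\tau}\mp\mu Z_\pm\Big|\le\theta|Z|+C_2\mathcal D,\qquad\frac{d\mathcal D}{d\tau}\le\theta(\mathcal D+|Z|),\tag{24}$$

where $|Z|=|Z_+|+|Z_-|$ and $\mu(\tau)\ge\mu_0>0$.

Put $\mathcal C=|Z_-|+2C_2\mathcal D/\mu_0$ and fix $0<\eta\le1/2$. On the boundary $\mathcal C=\eta|Z_+|$, (24) gives
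$$\frac{d}{d\tau}\ln\frac{\mathcal C}{|Z_+|}\le\frac{\mu_0}{2}-\mu+\frac{\eta\mu_0}{2}+\frac{C\theta}{\eta}.$$
This is negative for small $\theta$. So the cone $\mathcal C\le\eta|Z_+|$ is forward invariant, and inside it

$$\Big|\frac{d\ln|Z_+|}{d\tau}-\mu\Big|\le\eta\mu_0.\tag{25}$$

### 5.2 Amplitudes above the threshold

Take $(j,p)=(2,2)$ if $\nu(t_i)<0$, or $(j,p)=(3,6)$ if $\gamma(t_i)\ne0$. Assume $\alpha^p\ge\varepsilon L$.

By (16) and (17), the $j$-th band has width $\asymp\alpha^j$ and lies at $\omega>1$. Choose $k$ so that $\omega(t_i)$ is at its centre. For $t-t_i\le c\,\alpha^{p-j}$, the entries $B_c$ and $B_s$ have opposite signs and size $\asymp\alpha^j$. Their logarithmic derivatives are $O(\alpha^{j-p})$.

Define
$$Z_\pm=\alpha^{-j/2}\Big(\sqrt{|B_c|}\,U_c\pm\mathrm{sgn}(B_s)\sqrt{|B_s|}\,U_s\Big),\qquad\mathcal D=D/\alpha,\qquad\tau=\alpha^j\sigma.$$
Equations (18), (19) and (21) imply (24), with $\mu\asymp1$ and $\theta=C\varepsilon/\alpha^p\le C/L$.

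Take the solution with $\delta=\dot\delta=0$, $Z_-=0$ and $|Z_+|=c$ at $t_i$. It is a difference of two admissible solutions. It starts in the cone, because $\mathcal D=O(\varepsilon/\alpha)$. By (25), $|Z_+|\ge c\,e^{c\alpha^p/\varepsilon}$ during the last period of the interval.

In that period $D=O(\alpha)|U|$, and $U$ changes by $O(\alpha)|U|$. Therefore $|Y|\ge c|Z_+|$ on a time interval of length $c\varepsilon$. There (10) reads
$$\ddot\delta=-m^2N\big(q+\tfrac32+O(\hat\alpha)\big)Y+O(D+\varepsilon\mathcal N),$$
so $|\ddot\delta|\ge c|Z_+|$. Taking a second difference gives $\sup|\delta|\ge c\varepsilon^2|Z_+|$. We conclude:

**Result 2.** *Let $p=2$ if $\nu(t_i)<0$, or $p=6$ if $\gamma(t_i)\neq0$. If $\alpha^p\ge\varepsilon L$ and $\alpha\le\alpha_0$, then*
$$\mathcal E\ge c\,\varepsilon^2e^{c\alpha^p/\varepsilon}.$$

The failure does not require special data. Since $\delta$ is affine in $(\chi,\dot\chi)(t_i)$, the admissible data with error below one at this $k$ lie in a strip of relative width $C\varepsilon^{-2}e^{-c\alpha^p/\varepsilon}$.

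### 5.3 The critical amplitude

Now let $\alpha^2=\lambda\varepsilon L$ with $\lambda$ bounded. By Section 4, only modes with bounded $\kappa=\varepsilon k^2/(2L)$ remain to be considered. For these $h=O(\varepsilon L)$. Put
$$\Delta=\frac{\kappa}{\bar a^2m^2},\qquad P=\Delta+2\lambda\nu,\qquad V=\sqrt{\varepsilon L}\,U.$$
Equations (16), (18), (19) and (21) become

$$\begin{aligned}\dot V_c&=Lm\Delta V_s+O(|V|)+o(1)D,\\\dot V_s&=-LmPV_c-\tfrac12Lm\sqrt\lambda\,Sb_1w+O(|V|)+o(1)D,\\\dot D&\le CD+C\varepsilon L|V|,\end{aligned}\tag{26}$$

with $V(t_i)=o(1)$.

The local growth rate is $L\mu$, where $\mu=m[-\Delta P]_+^{1/2}$ and $[\,\cdot\,]_+$ denotes the positive part. Rescaling $\kappa$ by $\lambda$ shows that $\max_\kappa\int_I\mu\,dt=\lambda\Gamma$, where

$$\Gamma=\max_{\kappa\ge0}\int_I\frac{dt}{\bar a}\Big[\kappa\Big(-2\nu-\frac{\kappa}{\bar a^2m^2}\Big)\Big]_+^{1/2}.\tag{27}$$

**Upper bound.** For small $\eta>0$, let
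$$W_c=(P^2+\eta^2)^{1/2},\qquad W_s=\Delta+\eta,\qquad E^2=W_cV_c^2+W_sV_s^2.$$
Since $|W_c\Delta-W_sP|\le2\Delta[-P]_++\eta(\Delta+|P|)$, we have
$$\frac{m\,|W_c\Delta-W_sP|}{2\sqrt{W_cW_s}}\le\mu+C\sqrt\eta.$$
Then (26) shows that $\mathcal F=D+E/L$ obeys
$$\dot{\mathcal F}\le\big[L(\mu+C\sqrt\eta)+C_\eta\big]\mathcal F.$$
Inserting the resulting bound in (20) gives
$$|\delta-\delta_Q|\le C_\eta\,\varepsilon L^2\,\varepsilon^{-\lambda\Gamma-C\sqrt\eta}.$$

**Lower bound.** Assume that $\nu<0$ and $b_1\ne0$ on $I$, and that $\bar a^2m^2|\nu|$ is non-increasing. Passing to a subsequence, we may assume that $\lambda$ has a positive limit. Choose the maximizing $\kappa$ for that limit.

The set where $P<0$ is then an initial part of $I$. Pick $t_*$ inside it with $\int_{t_i}^{t_*}\mu\,dt\ge\lambda\Gamma-\eta$. On $[t_i,t_*]$, (24) holds with
$$Z_\pm=\sqrt\Delta\,V_s\pm\sqrt{-P}\,V_c,\qquad\mathcal D=D,\qquad\tau=L(t-t_i),\qquad\theta=C/L.$$

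On bounded ranges of $\tau$, the solution converges as $\varepsilon\to0$ to that of
$$\frac{dZ_\pm}{d\tau}=\pm\mu(t_i)Z_\pm+s_0,\qquad Z_\pm(0)=0,\qquad D=1+v_0.$$
Here $s_0\ne0$, because $b_1(t_i)\ne0$. In this limit $|Z_+|$ grows without bound while $Z_-$ stays bounded. So every admissible solution enters the cone at a bounded value of $\tau$.

From then on, $V_c$ has a fixed sign and $|V_c|\asymp|Z_+|$. By (25) and (26),
$$|Z_+(t_*)|\ge c\,\varepsilon^{-\lambda\Gamma+C\eta},\qquad \sup D\le C+C\varepsilon L|Z_+(t_*)|.$$

Equation (11) implies $G(t,t_1)\ge c(t-t_1)$. Hence the integrand for $\delta-\delta_Q$ in (20) has a fixed sign after entry into the cone, and the earlier part contributes $O(\varepsilon)$. Keeping only the last time interval of length $1/L$, we get
$$|\delta-\delta_Q|(t_*)\ge c\,\varepsilon L^{-1}|Z_+(t_*)|-C\varepsilon,$$
where the constants may depend on $\eta$. Since $\eta$ is arbitrary, we have proved:

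**Result 3.** *Let $\alpha^2=\lambda\varepsilon L$ with $\lambda$ bounded. For any $g$,*
$$\mathcal E\le C(\alpha+\varepsilon)+\varepsilon^{\,1-\lambda\Gamma-o(1)}.$$
*Suppose also that $\nu<0$ and $b_1\neq0$ on $I$, that $\bar a^2m^2|\nu|$ is non-increasing, and that $\lambda$ stays away from zero. Then, for a suitable $k\asymp\alpha/\varepsilon$, every admissible initial condition has error at least $\varepsilon^{\,1-\lambda\Gamma+o(1)}$.*

Under these assumptions $\mathcal E=\varepsilon^{1-\lambda\Gamma+o(1)}$ whenever $\lambda\Gamma>1/2$. The transition is therefore exactly at $\lambda\Gamma=1$. The modes responsible are deep inside the Hubble radius.

## 6. Some proposed models

Let $g'\propto-R^{-(n+1)}$ with $n>-1$. Up to the corrections allowed in (1), this family contains:

- the Hu–Sawicki models of index $n$ [13];
- model A of [1], with its small exponent as $\varepsilon^2$, which has $n=0$;
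- model B of [1], with its small coefficient as $\varepsilon^2$, which has $n=-0.3$.

Here $r\propto(-x)^{-1/(n+1)}$ and $m^2\propto\bar R^{\,n+2}$. With $\ell=(\bar a/\bar a_i)^{-3/2}(\bar R/\bar R_i)^{(3n+2)/4}$, equation (2) gives
$$b_1=(n+2)\ell,\qquad b_2=(2n+3)\ell\,b_1,\qquad b_3=(3n+4)\ell\,b_2.$$
Therefore

$$\nu=\frac{(n+2)(n-1)}{48}\,\ell^2,\qquad\gamma=\frac{(n+2)(23n^2+51n+26)}{384}\,\ell^3.\tag{28}$$

**Case $-1<n<1$.** We have $\nu<0$ and $b_1>0$, and $\bar a^2m^2|\nu|\propto\bar a^{-1}\bar R^{(5n+6)/2}$ decreases. Result 3 covers bounded $\lambda$ and Result 2 covers large $\lambda$. So, on any interval $I$ and for every $\eta>0$,

$$\mathcal E\to0\ \text{ if }\ \alpha^2\le(1-\eta)\frac{\varepsilon L}{\Gamma},\qquad\mathcal E\to\infty\ \text{ if }\ (1+\eta)\frac{\varepsilon L}{\Gamma}\le\alpha^2\le\alpha_0^2.\tag{29}$$

**Case $n\ge1$.** We have $\gamma>0$, and $\nu>0$ when $n>1$.

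For $n=1$ the frozen oscillator is the classical isochronous one. To see this, put $x=\bar xy^2$, so that $(y^2)''\propto y^{-1}-1$. In the variable $\varsigma$ defined by $d\sigma=y\,d\varsigma$, the energy integral shows that $y$ oscillates harmonically about $1$ at a fixed frequency. The period $\oint y\,d\varsigma$ is thus independent of the amplitude.

The condition $d(\bar am)/dt<0$ reads $(3n+4)\bar\rho>8\Lambda$. For $n=1$ and $\Omega_M=0.3$, it means $z\gtrsim0.4$. On such intervals, Results 1 and 2 give constants $c_1<c_2$ with

$$\mathcal E\to0\ \text{ if }\ \alpha^6\le c_1\varepsilon L,\qquad\mathcal E\to\infty\ \text{ if }\ c_2\varepsilon L\le\alpha^6\le\alpha_0^6.\tag{30}$$

On intervals that extend to later times, the second statement still holds, and the first holds with $\alpha^3$ in place of $\alpha^6$.

## 7. Conclusions

We have shown that the viability conditions alone do not justify the quasi-static approximation. By (5), all the backgrounds considered here have the ΛCDM expansion history in the limit $|f_R|\to0$. Yet for any fixed small oscillation amplitude, the error in the linear density contrast grows at least like $\exp(c|f_R|^{-1/2})$.

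The missing condition is a bound on that amplitude. For power-law models the critical value is
$$\alpha_c\asymp|f_R|^{1/4}\,\big|\ln|f_R|\big|^{1/2}\quad(-1<n<1),\qquad\alpha_c\asymp|f_R|^{1/12}\,\big|\ln|f_R|\big|^{1/6}\quad(n\ge1).$$
In the first case (27) and (29) also give the exact constant. Below these values the approximation is valid, even though $\dot R$ may be much larger than $HR$.

These results concern linear dust perturbations on a fixed time interval, in the limit $|f_R|\to0$. They do not say what amplitude the early universe produces, and [3] argues that it must be very small by the present epoch. For $n\ge1$ we have not determined the sharp constant. Nor have we determined the sharp exponent on intervals that contain the maximum of the comoving Compton length.
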